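# Fully abstract power series semantics for System F

Claude

*Autonomous unpublished manuscript*

**Abstract.** We interpret System F in probabilistic coherence spaces and in finiteness spaces, and prove both interpretations fully abstract. Two programs of call-by-name probabilistic PCF with impredicative polymorphism are contextually equivalent exactly when they denote the same power series. The same holds for algebraic System F over any field of characteristic zero. The coordinates are indexed by decidable sets of finite trees, and no observational quotient is taken.

## 1. Introduction

### Previous results

Quantitative semantics interprets types as spaces of vectors and programs as power series. For simple types, Ehrhard's finiteness spaces [4] allow coefficients in any field. Probabilistic coherence spaces (PCS) [3] are fully abstract for probabilistic PCF, by a theorem of Ehrhard, Pagani and Tasson [6]. This was extended to call-by-push-value with recursive types in [8].

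Polymorphism has resisted this treatment. Tasson and Vaux [17] report that Ehrhard's unpublished second-order interpretation in finiteness spaces is not invariant under cut elimination, and that "the possibility of a quantitative semantics in this setting is not clear". Girard's uniform families [9] model System F in coherence spaces, but fail to compose in the relational model (see [15]).

Ehrhard [5] obtained a syntactic substitute. Using finiteness spaces of resource terms, he proved that Taylor expansions of algebraic System F terms can be normalized without infinite coefficients. Pagani, Tasson and Vaux [16] and Vaux [19] extended this to normalizing untyped terms. These results describe normal forms rather than what typed contexts can observe.

By other methods, Hughes [10] gave a game model of the normal forms of System F, and Laird [13] a fully abstract game model of System F with general references. Bizjak and Birkedal [1] treated probabilistic polymorphism by operational logical relations. To my knowledge, no model of System F in PCS or finiteness spaces was known, nor any fully abstract denotational model of a probabilistic polymorphic language.

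### The languages

Types are $A::=X\mid\iota\mid A\to A\mid\forall X.A$. Terms are those of Church-style System F, with constants

$$\underline n:\iota,\qquad \mathsf{succ}:\iota\to\iota,\qquad \mathsf{case}:\forall X.\,\iota\to X\to(\iota\to X)\to X,$$

and finite formal sums $\sum_i r_iM_i$ of terms of the same type. The empty sum is $\Omega$. There are two languages.

- In $\mathrm F_{\rm prob}$, the $r_i$ are nonnegative rationals with $\sum r_i\le1$, and there is a constant $\mathsf{fix}:\forall X.(X\to X)\to X$.
- In $\mathrm F_{\rm alg}$, the $r_i$ lie in a field $\mathbf k$ of characteristic zero, and there is no $\mathsf{fix}$.

Evaluation contexts are $E::=\square\mid E\,N\mid E\,B\mid\mathsf{succ}\,E\mid\mathsf{case}\,B\,E\,N\,N'$. In such a context, $\sum r_iM_i$ steps to $M_i$ with weight $r_i$. The other steps have weight 1. They are $\beta$ for terms and types, and

$$\mathsf{succ}\,\underline n\to\underline{n+1},\qquad \mathsf{fix}\,B\,N\to N(\mathsf{fix}\,B\,N),$$
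$$\mathsf{case}\,B\,\underline0\,N\,N'\to N,\qquad \mathsf{case}\,B\,\underline{n+1}\,N\,N'\to N'\,\underline n .$$

For closed $M:\iota$, let $\mathrm{val}(M)_n$ be the sum, over evaluation paths from $M$ to $\underline n$, of the product of the weights. Write $M\simeq N$ if $\mathrm{val}(C[M])=\mathrm{val}(C[N])$ for every closing context $C$ of type $\iota$.

### The result

**Main theorem.** *The languages $\mathrm F_{\rm prob}$ and $\mathrm F_{\rm alg}$ have compositional interpretations, invariant under $\beta$ and $\eta$ for terms and types, with these properties.*

1. *If type variables denote PCS (respectively finiteness spaces), so does every type. Function types denote the usual spaces of power series, and terms denote morphisms.*
2. *A closed term $M:\iota$ denotes $\mathrm{val}(M)$.*
3. *At every closed type, each basis vector is defined, up to an invertible scalar, by a resource term.*
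4. *At every type, $M\simeq N$ if and only if $M$ and $N$ have the same denotation.*
5. *The basis of a closed type is a decidable set of finite trees, described by a combinatorial criterion.*

The theorem concerns call-by-name equivalence. It makes no claim about the contextual preorder or about recursive types.

The main idea is to read a basis element as a formula of second-order linear logic, and to keep exactly those that are *logically equivalent to the unit*. This condition makes uniform families compose, and it makes every coordinate observable.

Several ingredients are borrowed. Our trees extend non-idempotent intersection types [2] with binders as in [9] and copycat links as in [13]. Complete semirings are used as in [14], and orthogonality as in [3, 4, 18]. Separating programs by extracting a coefficient comes from [6]. Section 8 uses ideas from game and trace semantics [11, 12, 13].

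## 2. Webs

### Invertible formulas

A *linear term* is a pure System F term in which every term variable, free or bound, occurs exactly once. When typing linear terms we write $\multimap$ for $\to$, call types *formulas*, and write $\vdash$ for linear provability. Linear terms are closed under $\beta$-reduction.

Put $\mathbf 1=\forall\alpha.\alpha\multimap\alpha$. Its only closed normal inhabitant is the identity $\mathsf{id}$. A closed formula $F$ is **invertible** if $\vdash F$ and $F\vdash\mathbf 1$, that is, if it is equivalent to $\mathbf 1$. Write $K[\mathbf 1]$ for $K$ with all free variables replaced by $\mathbf 1$.

**Lemma 1.**

(a) *A closed formula $F\multimap H$ is invertible iff $F$ and $H$ are.*

(b) *For a closed substitution $\sigma$, the formula $K\sigma$ is invertible iff $K[\mathbf 1]$ is invertible and $\sigma(\alpha)$ is invertible for every $\alpha$ free in $K$.*

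(c) *A closed formula $\forall\vec\alpha.K$ is invertible iff it is provable and $K[\mathbf 1]$ is invertible.*

*Proof.* If $L$ is closed and $L\vdash\mathbf 1$, there is a normal linear term of type $\gamma$ with free variables $x:L$ and $y:\gamma$. Its head is $x$, since $x$ must occur. Substitute $\mathbf 1$ for the free type variables and $\mathsf{id}$ for $y$. Inspecting the first argument of $x$ gives two facts.

- If $F\multimap H\vdash\mathbf 1$, then $\vdash F$ and $H\vdash\mathbf 1$.
- If $\forall\alpha.K\vdash\mathbf 1$, then $K[C/\alpha]\vdash\mathbf 1$ for some closed $C$.

The first fact, together with $\vdash F\multimap H$, gives the forward direction of (a). The converse holds because $\mathbf 1\multimap\mathbf 1$ is invertible. By the second fact, an invertible universal formula has an invertible closed instance.

Induction on $K$ now shows that if $K\sigma$ is invertible, so is $\sigma(\alpha)$ for each free $\alpha$. Replacing subformulas by equivalent ones gives (b). The forward direction of (c) follows by applying (b) to an invertible instance. The converse follows from $\forall\vec\alpha.K\vdash K[\mathbf 1]$. ∎

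### Trees and points

*Trees* are given by

$$a::=\underline n\mid\alpha\mid[a_1,\dots,a_k]\to a\mid\forall\vec\alpha.a .$$

Brackets and binders may be empty. The *sign* of a position is the parity of the number of brackets enclosing it. **Each bound variable must occur exactly twice, with opposite signs.**

An isomorphism of trees is a bijection of nodes preserving everything except the order within brackets, the order within binders, and the names of bound variables. Let $I(a,b)$ be the number of isomorphisms from $a$ to $b$, and put $w(a)=I(a,a)$.

Each tree has a formula $a^\circ$:

$$\underline n^\circ=\mathbf 1,\quad\alpha^\circ=\alpha,\quad([\vec a]\to b)^\circ=a_1^\circ\multimap\dots\multimap a_k^\circ\multimap b^\circ,\quad(\forall\vec\alpha.a)^\circ=\forall\vec\alpha.a^\circ .$$

Isomorphic trees have equivalent formulas. A **point** is an isomorphism class of closed trees $a$ with $a^\circ$ invertible.

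An environment $\rho$ assigns a set of points to each type variable. The trees *of shape $A$* are defined as follows.

- For $X$ they are the elements of $\rho(X)$, and for $\iota$ the numerals.
- For $A\to B$ they are the $[\vec a]\to b$ with each $a_i$ of shape $A$ and $b$ of shape $B$.
- For $\forall X.A$ they are the $\forall\vec\alpha.a$, with $\vec\alpha$ fresh and $a$ of shape $A$ when $X$ is assigned the set $\{\vec\alpha\}$.

The **web** $|A|\rho$ is the set of points of shape $A$.

For example, $|\mathbf 1|$ has the single point $\star=\forall\alpha.[\alpha]\to\alpha$. The tree $\forall\alpha.[[\alpha]\to\alpha]\to\underline0$ has shape $\forall X.(X\to X)\to\iota$ but is not a point. It would compute the trace of a linear map, and so reveal the dimension of $X$.

A *frame* of $A$ is a tree of shape $A$ with a hole, called a *port*, at each position belonging to a free type variable. That variable is the *sort* of the port. We require the formula of the frame to be invertible when the ports are read as $\mathbf 1$.

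By Lemma 1(b), the elements of $|A|\rho$ are exactly the trees $s\theta$, where $s$ is a frame and $\theta$ fills each port $j$ of sort $X$ with a point $\theta_j\in\rho(X)$. Lemma 1 also gives

$$|A\to B|\rho=\mathcal M_{\rm fin}(|A|\rho)\times|B|\rho,\qquad |A[B/X]|\rho=|A|\rho[X\mapsto|B|\rho].$$

For a finite family $\theta$ of points put $w(\theta)=\prod_jw(\theta_j)$. An isomorphism between trees of the same shape sends ports to ports of the same sort. Hence

$$I(s\theta,s'\theta')=\sum_{\varphi:s\cong s'}\ \prod_j I(\theta_j,\theta'_{\varphi j}).\tag{1}$$

The same holds if only the positions of one sort are regarded as ports.

The automorphisms of $s$ act on its fillings, and the orbits are the points with frame $s$. By (1), the orbit of $\theta$ has $w(s)w(\theta)/w(s\theta)$ elements. So, as formal sums,

$$\sum_{a\in|A|\rho}\frac{a}{w(a)}=\sum_s\frac1{w(s)}\sum_\theta\frac{s\theta}{w(\theta)},\tag{2}$$

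where $s$ ranges over the frames of $A$ up to isomorphism.

## 3. The interpretation

### Scalars and vectors

We first work over a commutative semiring $R$ in which all sums exist. Section 6 shows that infinite coefficients never occur.

For $\mathrm F_{\rm prob}$ take $R=[0,\infty]$.

For $\mathrm F_{\rm alg}$ take $R=\mathbf k\sqcup\{0,\infty\}$, where $0$ is a new zero, distinct from $0_{\mathbf k}$. A sum is $\infty$ if some term is $\infty$ or infinitely many terms differ from $0$. It is $0$ if all terms are $0$. Otherwise it is computed in $\mathbf k$. Products extend those of $\mathbf k$ by $0x=0$, and $\infty x=\infty$ for $x\ne0$. Let $\varepsilon:R\setminus\{\infty\}\to\mathbf k$ be the homomorphism identifying the two zeros.

In both cases sums can be regrouped arbitrarily, products distribute over them, and $R$ contains $\mathbb Q_{\ge0}$. Moreover $R$ is *positive*: it has no zero divisors, and a sum is $0$ only if all its terms are.

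We identify a point with its basis vector. For a vector $x=\sum_ax_a\,a$, put $x^a=w(a)x_a$. Thus $b^a=I(a,b)$ for a basis vector $b$. Define application, and instantiation at a set $V$ of points, by

$$f\cdot x=\sum_{[\vec a]\to b}f_{[\vec a]\to b}\;x^{a_1}\cdots x^{a_k}\;b,\qquad
v\cdot V=\sum_{p=\forall\vec\alpha.a}v_p\sum_{\theta:\vec\alpha\to V}\frac{a\theta}{w(\theta)} .$$

**Lemma 2 (reading a coefficient).** *Let $p=\forall\alpha_1\dots\alpha_n.a\in|\forall X.A|\rho$. Obtain $b$ from $a$ by replacing the positive occurrence of $\alpha_i$ by $c_i\in V$ and the negative one by $c_i'\in V$. Suppose $c_i\ne c'_j$ whenever $i\ne j$. Then*

$$(v\cdot V)^b=v^p\prod_iI(c_i,c_i').$$

*In particular, $v$ is determined by $v\cdot|\iota|$.*

*Proof.* By linearity, assume that $v$ is a basis vector $p'=\forall\vec\beta.a'$. The left side is $\sum_\theta I(b,a'\theta)/w(\theta)$. Expand it by (1), with the $X$-positions as ports.

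Fix an isomorphism $\varphi$ in this expansion. A variable $\beta$ whose occurrences are matched with $c_i$ and $c'_j$ contributes the factor

$$\sum_{c\in V} I(c_i,c)I(c_j',c)/w(c)=I(c_i,c'_j).$$

This vanishes unless $i=j$. The $\varphi$ with $i=j$ for every $\beta$ are exactly the isomorphisms $p\cong p'$, which proves the formula. For the last claim take $c_i=c_i'=\underline i$. ∎

### Terms

Let $\Gamma=x_1:A_1,\dots,x_n:A_n$. A term $M:B$ in context $\Gamma$ denotes a vector $[\![M]\!]\rho$ on $|B|\rho$ whose entries are formal power series in indeterminates $x_i^a$, for $a\in|A_i|\rho$. We identify the monomial $x_1^{m_1}\cdots x_n^{m_n}\,b$ with the point $m_1\to\dots\to m_n\to b$, abbreviated $\vec m\to b$. So $[\![M]\!]\rho$ is also a vector on $|\Gamma\to B|\rho$, and $\lambda$-abstraction is interpreted by this identification. The other clauses are

$$[\![x]\!]=\sum_a\frac{x^a}{w(a)}\,a,\qquad[\![MN]\!]=[\![M]\!]\cdot[\![N]\!],$$
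$$[\![MB]\!]\rho=[\![M]\!]\rho\cdot|B|\rho,\qquad[\![\textstyle\sum r_iM_i]\!]=\sum r_i[\![M_i]\!].$$

Finally, $[\![\Lambda X.M]\!]\rho$ is the vector $v$ such that $v\cdot V=[\![M]\!]\rho[X\mapsto V]$ for all $V$. It is unique by Lemma 2. Its existence is proved below.

A numeral denotes itself, and $[\![\mathsf{succ}]\!]=\sum_n([\underline n]\to\underline{n+1})$. Writing $\underline n^j$ for $j$ copies of $\underline n$, put

$$[\![\mathsf{case}]\!]=\big(\forall\alpha.[\underline0]\to[\alpha]\to[\,]\to\alpha\big)+\sum_{n,j}\frac1{j!}\big(\forall\alpha.[\underline{n+1}]\to[\,]\to[[\underline n^j]\to\alpha]\to\alpha\big).$$

Each instance of this vector maps $x,y,f$ to $x_0y+\sum_nx_{n+1}(f\cdot\underline n)$.

Once terms without $\mathsf{fix}$ are interpreted, put $[\![\mathsf{fix}]\!]=\sup_j[\![\Lambda X.\lambda f.f^j\Omega]\!]$. The instances of this sequence are increasing, so the sequence is increasing by Lemma 2. Each instance of $[\![\mathsf{fix}]\!]$ maps $f$ to $\sup_jf^j(0)$.

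A **diagram** $d$ is a frame whose ports are filled with variables, subject to two conditions:

- each variable occupies exactly two ports, of the same sort and opposite signs;
- the formula $d^\circ$ is provable.

Put $d[\rho]=\sum_\theta d\theta/w(\theta)$, where $\theta$ sends each variable of sort $X$ into $\rho(X)$. A family $(f_\rho)$ is **uniform** if $f_\rho=\sum_ir_i\,d_i[\rho]$ for a possibly infinite family of scalars and diagrams independent of $\rho$.

**Proposition 3.** *Every term has a well-defined denotation, which is uniform as a family of vectors on $|\Gamma\to B|\rho$.*

*Proof.* We use induction on the term. Sums and $\lambda$-abstractions are immediate. So are constants, since a point of a closed type is a diagram without variables.

*Variable.* Write $s(\vec\gamma)$ for a frame with distinct variables at its ports. By (2), $\sum_a([a]\to a)/w(a)$ is the combination of the diagrams $[s(\vec\gamma)]\to s(\vec\gamma)$ with coefficients $1/w(s)$. The other variables of $\Gamma$ contribute empty brackets.

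*Type application.* By (2), instantiating a diagram $\vec m\to\forall\vec\alpha.a$ at $|B|\rho$ gives the combination of the trees

$$\vec m\to a[s_1(\vec\gamma_1)/\alpha_1,\dots,s_n(\vec\gamma_n)/\alpha_n]$$

with coefficients $\prod_i1/w(s_i)$, where the $s_i$ range over frames of $B$. Each new variable occurs twice with opposite signs, and the formulas are provable by $\forall$-elimination. So these trees are diagrams.

*Type abstraction.* Let $\vec m\to b$ be a diagram of $M$. Its variables $\vec\alpha$ of sort $X$ occur only in $b$, since $X$ is not free in $\Gamma$. So $d'=\vec m\to\forall\vec\alpha.b$ has a provable formula. Replace its free variables by $\mathbf 1$. The hypotheses from $\vec m$ become provable, hence so does the formula of $\forall\vec\alpha.b$. By Lemma 1(c), $d'$ is therefore a diagram. By definition, $d'[\rho]\cdot V=(\vec m\to b)[\rho[X\mapsto V]]$. Summing over the diagrams of $M$ proves both existence and uniformity.

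*Application.* Expand $[\![M]\!]\cdot[\![N]\!]$ using (1). A summand is specified by

- a diagram $d=\vec m_0\to[a_1,\dots,a_k]\to b$ of $M$;
- diagrams $e_i=\vec m_i\to a_i'$ of $N$, for $1\le i\le k$, all renamed apart;
- isomorphisms $\varphi_i$ between the frames of $a_i$ and $a'_i$.

These data and their scalar coefficients are independent of $\rho$. Form a graph on all the ports, with an edge for each variable and an edge for each pair matched by some $\varphi_i$. Call the ports of $\vec m_0,\dots,\vec m_k,b$ *external*. Every component is a cycle or a path between two external ports.

Give all ports in a component the same variable. Then $a_i$ and $a'_i$ become isomorphic. With $F_i=a_i^\circ$ we obtain

$$\vec m_i^{\,\circ}\vdash F_i\quad(1\le i\le k),\qquad \vec m_0^{\,\circ},F_1,\dots,F_k\vdash b^\circ.\tag{3}$$

We claim that there are no cycles. Let $\sigma$ substitute $\forall\alpha.\alpha$ for the variables of cycles and $\mathbf 1$ for the others. The external formulas contain no cycle variable, so they become invertible. Thus (3) gives $\vdash F_i\sigma$ and $F_1\sigma,\dots,F_k\sigma\vdash\mathbf 1$, and every $F_i\sigma$ is invertible. If there were a cycle, Lemma 1(b) would make $\forall\alpha.\alpha$ invertible. But it is unprovable.

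A path has $h$ variable edges and $h-1$ matching edges, for some $h$. Every edge preserves the sort and reverses the sign, so the two ends have the same sort and opposite signs. A filling contributes only if it is constant on the path, say equal to $c$, and the path then contributes $w(c)^{h-1}/w(c)^h=1/w(c)$.

The summand is therefore $d''[\rho]$, where $d''=(\vec m_0+\dots+\vec m_k)\to b$ has one variable for each path. Its formula is provable by cutting the sequents (3). ∎

Induction on $M$ gives the substitution identities

$$[\![M[N/x]]\!]=[\![M]\!]\big[x^a:=[\![N]\!]^a\big],\qquad[\![M[B/X]]\!]\rho=[\![M]\!]\rho[X\mapsto|B|\rho].$$

The case of $\Lambda$ uses its uniqueness. The $\beta$ and $\eta$ laws for terms and types follow from these identities and the defining clauses.

## 4. Adequacy

In this section $\mathrm{val}$ is computed in $R$. For $\mathrm F_{\rm alg}$, the value in $\mathbf k$ is its image under $\varepsilon$.

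**Theorem 4.** *For closed $M:\iota$, we have $[\![M]\!]=\mathrm{val}(M)$. In $\mathrm F_{\rm alg}$ the evaluation tree of $M$ is finite.*

*Proof.* In $\mathrm F_{\rm prob}$, let $x\lhd M$ mean $x\le\mathrm{val}(M)$. In $\mathrm F_{\rm alg}$, let it mean that the evaluation tree is finite and $x=\mathrm{val}(M)$. In both cases:

$(*)$ If $M$ is not a numeral, its steps lead to the $M_i$ with weights $r_i$, and $x_i\lhd M_i$, then $\sum r_ix_i\lhd M$.

A *candidate* $(V,C,S)$ consists of a set of points, a closed type, and a set of pairs $(\ell,E)$. Here $\ell:R^V\to R^{|\iota|}$ is given by a matrix, and $E$ is an evaluation context from $C$ to $\iota$. Write $x\lhd_SM$ if $\ell(x)\lhd E[M]$ for all $(\ell,E)\in S$. Given candidates for the type variables, define:

- $S_\iota$: the pairs with $\ell(\underline n)\lhd E[\underline n]$ for all $n$;
- $S_{A\to B}$: the pairs $(\ell(-\cdot x),E[\square\,N])$ with $x\lhd_{S_A}N$ and $(\ell,E)\in S_B$;
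- $S_{\forall X.A}$: the pairs $(\ell(-\cdot V),E[\square\,C])$ such that $(\ell,E)\in S_A$ when $X$ is assigned some candidate $(V,C,S)$.

This definition commutes with type substitution. We show by induction that each term is related to its denotation whenever related arguments are substituted for its variables.

Variables, numerals and both applications are immediate. Both abstractions follow from $(*)$, and sums from $(*)$ and linearity of $\ell$.

For $\mathsf{case}$, take $(\ell,E)\in S$ and related arguments $y,N$ and $f,N'$. By $(*)$, the pair

$$\Big(x\mapsto\ell\big(x_0y+\textstyle\sum_nx_{n+1}(f\cdot\underline n)\big),\ E[\mathsf{case}\,C\,\square\,N\,N']\Big)$$

belongs to $S_\iota$, as required. Likewise $(\ell([\![\mathsf{succ}]\!]\cdot-),E[\mathsf{succ}\,\square])\in S_\iota$ whenever $(\ell,E)\in S_\iota$.

For $\mathsf{fix}$, the vector $0$ is related to every term. If $f$ is related to $N$, then $(*)$ gives $f^j(0)\lhd_S\mathsf{fix}\,C\,N$ by induction on $j$. The relation is closed under increasing suprema.

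Taking the pair $(\mathrm{id},\square)\in S_\iota$ gives $[\![M]\!]\lhd M$, which settles $\mathrm F_{\rm alg}$. For the reverse inequality in $\mathrm F_{\rm prob}$, note that evaluation contexts denote linear maps. So $[\![M]\!]=\sum r_i[\![M_i]\!]$ in the situation of $(*)$. By induction on $j$, the paths of length at most $j$ contribute at most $[\![M]\!]$. ∎

## 5. Definability

Typed *resource terms*, after [7], are

$$u::=x\mid K\mid\lambda x.u\mid\Lambda X.u\mid u\,B\mid\langle u\rangle[u_1,\dots,u_k],$$

where $K$ is a closed term of the language. In the last form, $u:A\to B$, each $u_i:A$, and the result has type $B$.

Translate $u$ into an ordinary term $\tilde u$ by replacing each resource application with

$$\tilde u\,\Big(\sum_{i=1}^k\tfrac1k\,(z_i\,A\,\tilde u_i)\Big),$$

using fresh variables $z_i:\mathbf 1$, called *parameters*. Since $|\mathbf 1|=\{\star\}$, a parameter has a single indeterminate, also written $z_i$, and $[\![z_i\,A\,N]\!]=z_i[\![N]\!]$.

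Define $[\![u]\!]$ to be the coefficient in $[\![\tilde u]\!]$ of the product of all parameters, multiplied by $k^k$ for each resource application of arity $k>0$. This interpretation obeys the previous clauses for variables, both abstractions and type application. Expanding the formula for application gives the remaining clause:

$$\big(\langle f\rangle[x_1,\dots,x_k]\big)^b=\sum_{a_1,\dots,a_k}f^{[a_1,\dots,a_k]\to b}\,(x_1)_{a_1}\cdots(x_k)_{a_k}.\tag{4}$$

We omit semantic brackets in such calculations. The substitution identities follow by induction as before.

Read a linear term as a resource term with singleton brackets. Its denotation has degree one in each free variable, so by (4) it is invariant under $\beta$. In particular, **every closed linear term of type $\mathbf 1$ denotes $\star$**.

### Codings

A *coding* of $B$ in $C$ consists of injections $\kappa:|B|\rho\to|C|\rho$ preserving $w$, one for each $\rho$, and resource terms satisfying

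$$\mathsf{in}(v)=\sum_cv_c\,\kappa c,\qquad\mathsf{out}(v)=\sum_cv_{\kappa c}\,c .$$

Any type variables $\alpha_1,\dots,\alpha_n$ have codings $\kappa_i$ with disjoint images in a common type $T(\vec\alpha)$. For $n=1$ we take $T=\alpha_1$ and the identity coding. Otherwise take

$$T=\forall Z.(\alpha_1\to Z)\to\dots\to(\alpha_n\to Z)\to Z,$$
$$\kappa_ic=\forall\zeta.[\,]\to\dots\to[[c]\to\zeta]\to\dots\to[\,]\to\zeta,$$

with the nonempty bracket in position $i$. Put $\mathsf{in}_i(v)=\Lambda Z.\lambda\vec g.\langle g_i\rangle[v]$. Let $\mathsf{out}_i(v)$ apply $v\,\alpha_i$ to $n$ successive brackets, the $i$th being $[\lambda x.x]$ and the others empty. The equation for $\mathsf{in}_i$ follows from (4). By (4) and Lemma 2,

$$\mathsf{out}_i(v)^e=\sum_cv^{\kappa_ic}\,I(c,e)/w(c)=v^{\kappa_ie}.$$

### Isolating a frame

Every tree $a$ determines a tree $\hat a$ whose shape is $a^\circ$, read as a System F type. Replace numerals by $\star$, split $[a_1,\dots,a_k]\to b$ into $[\hat a_1]\to\dots\to[\hat a_k]\to\hat b$, and split binders into single binders. Then $(\hat a)^\circ=a^\circ$. The same operation applies to frames.

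**Lemma 5.** *Let $s$ be a frame of $A$ and $\sigma$ a type substitution. For each port $j$, of sort $X$, fix a coding $\kappa_j$ of some type $B_j$ in $\sigma(X)$. Let $L$ be $s^\circ$ with $B_j$ at port $j$. There are resource terms $\mathsf{In}(v):A\sigma$, for $v:L$, and $\mathsf{Out}(v):L$, for $v:A\sigma$, such that*

$$\mathsf{In}(v)=\sum_\theta\frac{v^{\hat s\theta}}{w(\theta)}\;s(\kappa\theta),\qquad\mathsf{Out}(v)=\sum_\theta\frac{v^{s(\kappa\theta)}}{w(\theta)}\;\hat s\theta .$$

*Here $\theta$ ranges over $\prod_j|B_j|\rho$, and $(\kappa\theta)_j=\kappa_j\theta_j$.*

*Proof.* We use induction on $A$. At a port, use the coding.

For $s=\underline n$, take $\mathsf{In}(v)=\langle v\,\iota\rangle[\underline n]$ and $\mathsf{Out}(v)=\langle K_n\rangle[v]$, where

$$K_0=\lambda x.\mathsf{case}\,\mathbf 1\,x\,\mathsf{id}\,\Omega,\qquad K_{n+1}=\lambda x.\mathsf{case}\,\mathbf 1\,x\,\Omega\,K_n .$$

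Indeed $K_n$ denotes $[\underline n]\to\star$.

For $s=[s_1,\dots,s_k]\to s_0$, take

$$\mathsf{In}(v)=\lambda x.\,\mathsf{In}_0\big(\langle\cdots\langle v\rangle[\mathsf{Out}_1(x)]\cdots\rangle[\mathsf{Out}_k(x)]\big),$$
$$\mathsf{Out}(v)=\lambda y_1\dots y_k.\,\mathsf{Out}_0\big(\langle v\rangle[\mathsf{In}_1(y_1),\dots,\mathsf{In}_k(y_k)]\big).$$

Split $\theta$ into fillings $\theta_0,\dots,\theta_k$ of the subframes. By (4) and the induction hypothesis, the two bodies denote

$$\sum_\theta\frac{v^{\hat s\theta}}{w(\theta)}\prod_{i=1}^kx^{s_i(\kappa\theta_i)}\;s_0(\kappa\theta_0)\quad\text{and}\quad\sum_\theta\frac{v^{s(\kappa\theta)}}{w(\theta)}\prod_{i=1}^ky_i^{\hat s_i\theta_i}\;\hat s_0\theta_0 .$$

Abstraction gives the required formulas.

For $A=\forall X.A'$ and $s=\forall\alpha_1\dots\alpha_n.a$, regard $a$ as a frame $s'$ of $A'$ with two new ports for each $\alpha_i$. Take

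$$\mathsf{In}(v)=\Lambda X.\,\mathsf{In}'(v\,X\cdots X),\qquad\mathsf{Out}(v)=\Lambda\vec\alpha.\,\mathsf{Out}'(v\,T(\vec\alpha)).$$

For $\mathsf{In}'$ we use $\sigma(X)=X$ and the identity coding at the new ports. For $\mathsf{Out}'$ we use $\sigma(X)=T(\vec\alpha)$ and the coding $\kappa_i$ at the two ports of $\alpha_i$.

Let $c_i,c_i'$ be the entries of a filling at these two ports. In $\mathsf{In}'$, apply Lemma 2 to each of the $n$ single binders of $\hat s$. The coefficient read from the argument is $v^{\hat s\theta}\prod_iI(c_i,c_i')$. In $\mathsf{Out}'$, Lemma 2 applies because the $\kappa_i$ have disjoint images. The coefficient read is $v^{s(\kappa\theta)}\prod_iI(c_i,c'_i)$.

In both cases only $c_i=c_i'$ contributes, and the two ports together have weight $w(c_i)/w(c_i)^2=1/w(c_i)$. The body is therefore the instance of the claimed vector at the sets assigned to $X$, respectively $\vec\alpha$. This is the defining property of $\Lambda$. ∎

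**Theorem 6.** *For each closed type $A$ and each $a\in|A|$, some closed resource term denotes $r\,a$, with $r$ invertible in $R$.*

*Proof.* Put $L=a^\circ$. Lemma 5 gives $\mathsf{In}(v)=v^{\hat a}\,a$ for $v:L$. Since $L$ is invertible, there are linear terms $t:L$ and $t'(v):\mathbf 1$, with $t$ closed and $v:L$.

Now apply Lemma 5 to the type $L$ and its point $\hat a$. This tree has no numerals, and all its brackets and binders are singletons. By inspection of the construction, the resulting term $\mathsf{Out}$ is *linear*. Call it $\eta$. It satisfies $\eta(v)=v^{\hat a}\,\hat a$.

The term $t'(\eta(t))$ is closed, linear and of type $\mathbf 1$. Hence

$$\star=t'(\eta(t))=t^{\hat a}\;t'(\hat a).$$

So the scalar $t^{\hat a}$ is invertible, and $\mathsf{In}(t)=t^{\hat a}\,a$. ∎

## 6. Probabilistic coherence spaces and finiteness spaces

Let $D=[0,1]$ for $\mathrm F_{\rm prob}$, and $D=R\setminus\{\infty\}$ for $\mathrm F_{\rm alg}$. Write $x\perp y$ if $\sum_ax_ay_a\in D$. A *space* $V$ is a set $|V|$ of points with a set $\mathcal G(V)=\mathcal G(V)^{\perp\perp}$ of vectors on it. It is *proper* if for every $a\in|V|$ there are $x\in\mathcal G(V)$ and $y\in\mathcal G(V)^\perp$ with $x_a\ne0\ne y_a$.

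Vectors of a proper space have no infinite entry. In the probabilistic case, proper spaces are exactly PCS. In the algebraic case, two vectors without infinite entries are orthogonal iff their supports have finite intersection. A proper space is then a finiteness space, and $\varepsilon$ maps $\mathcal G(V)$ onto Ehrhard's vector space $\mathbf k\langle V\rangle$. Every PCS or finiteness space with countable web arises in this way, by naming its web with numerals.

For an environment $\rho$ of spaces, define

$$\mathcal G(\iota)=\{x:\textstyle\sum_nx_n\in D\},$$
$$\mathcal G(A\to B)\rho=\{f: f\cdot x\in\mathcal G(B)\rho\text{ for all }x\in\mathcal G(A)\rho\},$$
$$\mathcal G(\forall X.A)\rho=\{v:v\cdot|V|\in\mathcal G(A)\rho[X\mapsto V]\text{ for all spaces }V\}.$$

Application is linear in $f$ and instantiation is linear in $v$. So each of these sets is an orthogonal, and defines a space.

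**Theorem 7.** *For every term $M:B$ in context $\Gamma$, we have $[\![M]\!]\rho\in\mathcal G(\Gamma\to B)\rho$. If $\rho$ consists of proper spaces, every type denotes a proper space.*

*Proof.* The definition of $\mathcal G$ commutes with type substitution. We check by induction that $[\![M]\!]\rho$ maps arguments in their spaces into $\mathcal G(B)\rho$. The System F rules, numerals and $\mathsf{succ}$ are immediate. Orthogonals are closed under combinations $\sum r_ix_i$ with $\sum r_i\in D$, which handles sums and $\mathsf{case}$. In the probabilistic case they are closed under increasing suprema, which handles $\mathsf{fix}$.

For properness, let $a=s\theta\in|A|\rho$, with ports $1,\dots,k$ of sorts $X_1,\dots,X_k$. For a positive port put $P_j=X_j$ and $b_j=\gamma_j$. For a negative port put $P_j=X_j\to\iota$ and $b_j=[\gamma_j]\to\underline0$. Then

$$[b_1]\to\dots\to[b_k]\to s(\vec\gamma)$$

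is a diagram. Indeed $s^\circ[\mathbf 1]$ is provable, and hypothesis $j$ supplies the implication $\mathbf 1\multimap\gamma_j$ or $\gamma_j\multimap\mathbf 1$ needed to change port $j$.

The universal closure of this diagram is a point of the closed type $\forall\vec X.P_1\to\dots\to P_k\to A$. Take $u$ for this point from Theorem 6, and replace all parameters of $\tilde u$ by $\mathsf{id}$. By positivity of $R$, the resulting term has a nonzero coefficient at that point.

Instantiate its denotation at $\rho$ and apply it to vectors of $\mathcal G(P_j)\rho$ that are nonzero at $b_j[\theta_j/\gamma_j]$. Such vectors exist because $\rho$ is proper. By positivity again, we obtain $x\in\mathcal G(A)\rho$ with $x_a\ne0$.

Apply this result to $A\to\iota$ to get $f$ with $f_{[a]\to\underline0}\ne0$, and put $y_b=w(b)f_{[b]\to\underline0}$. For every $x\in\mathcal G(A)\rho$, the sum $\sum_bx_by_b$ is a subsum of $\sum_n(f\cdot x)_n\in D$, and so lies in $D$. Thus $y\in(\mathcal G(A)\rho)^\perp$ and $y_a\ne0$. ∎

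For proper spaces, $\mathcal G(A\to B)$ is the usual space $!A\multimap B$ of [3, 4], after multiplying the coordinate at $[\vec a]\to b$ by $\prod_iw(a_i)$.

The denotation of an algebraic term in finiteness spaces is $\varepsilon[\![M]\!]$. No coefficient of $[\![M]\!]$ is infinite, so the sums computing it have finitely many nonzero terms and commute with $\varepsilon$. This interpretation is therefore compositional too. In the probabilistic case, let $\varepsilon$ be the identity.

## 7. Full abstraction

**Theorem 8.** *For terms of the same type and context, $M\simeq N$ iff $\varepsilon[\![M]\!]\rho=\varepsilon[\![N]\!]\rho$ for all $\rho$.*

*Proof.* If the denotations agree, compositionality and Theorem 4 give $M\simeq N$.

Conversely, suppose $M\simeq N$. Abstracting all free term and type variables preserves equivalence, and the denotation of a term is recovered from that of its closure. So we may assume that $M$, $N$ and their type $A$ are closed.

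Fix $a\in|A|$. By Theorem 6, some closed resource term $u:A\to\iota$ denotes an invertible multiple of $[a]\to\underline0$. Let $z_1,\dots,z_h$ be the parameters of $\tilde u$, and consider the power series

$$\Phi_M(z_1,\dots,z_h)=[\![\tilde u\,M]\!]_{\underline0}.$$

Application is linear in the function. So the coefficient of $z_1\cdots z_h$ in $\Phi_M$ is $r\,[\![M]\!]_a$, with $r$ invertible and independent of $M$.

For rationals $q_i\in(0,1]$, substitute the one-term sum $q_i\,\mathsf{id}$ for $z_i$. This turns $\tilde u\,\square$ into a closed context of the language. Theorem 4 and $M\simeq N$ give $\varepsilon\Phi_M(\vec q)=\varepsilon\Phi_N(\vec q)$.

In $\mathrm F_{\rm prob}$, both series have nonnegative coefficients and value at most 1 at $(1,\dots,1)$. They are therefore analytic on $(-1,1)^h$, and they agree on a dense subset of $(0,1)^h$. In $\mathrm F_{\rm alg}$, their values at $(1,\dots,1)$ are not $\infty$. They are therefore polynomials, and their images under $\varepsilon$ agree on a product of infinite sets.

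In both cases the coefficients agree, so $\varepsilon[\![M]\!]_a=\varepsilon[\![N]\!]_a$. ∎

Together with Lemma 2, this shows that a single instance determines a polymorphic program.

**Corollary 9.** *For closed $M,N:\forall X.A$, we have $M\simeq N$ iff $M\,\iota\simeq N\,\iota$.*

## 8. A decidable description of the webs

Points were defined by second-order provability, which allows arbitrarily large instantiations. We now replace it by a finite condition on the tree itself.

Let $a$ be a closed tree, with distinct names for the bound variables of $a^\circ$. Using the equivalence of $F\multimap\forall\beta.H$ with $\forall\beta.(F\multimap H)$, write $a^\circ$ recursively as

$$F_m=\forall\vec\beta.\,F_{m_1}\multimap\dots\multimap F_{m_k}\multimap\ell .$$

Call the indices $m$ *moves*. The move $m$ binds $\vec\beta$, has children $m_1,\dots,m_k$, and has the variable $\ell$ as its *head*. The root belongs to player O. Ownership alternates between O and P from parent to child.

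Each variable $\ell$ is bound at some move $n_\ell$ and is the head of one move of each player. The one with the same owner as $n_\ell$ is the *question* $q_\ell$. The other is its *answer* $r_\ell$.

A **play** lists all moves once, alternating between the players, with parents before children. Each answer must answer the latest unanswered question. The *view graph* of a play has these directed edges, possibly parallel:

1. from each O-move to the next move;
2. from each P-move to each of its children;
3. from each P-question to its answer.

All edges go forward in the play. By the condition on answers, following edges of kinds 1 and 3 from $q_\ell$ gives a path $\tau_\ell$ to $r_\ell$. The paths $\tau_\ell$ starting at O-questions, called *threads*, partition the moves.

A **routing** chooses, for each P-move, a path to it from its parent. The route of a non-root O-move is its edge of kind 2. Concatenating routes gives a path $\pi(n,m)$ whenever $n$ is $m$ or an ancestor of $m$. Each variable thus determines an equation between paths:

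$$\pi(n_\ell,q_\ell)\,\tau_\ell=\pi(n_\ell,r_\ell).\tag{$e_\ell$}$$

Let $\approx$ be the congruence on paths generated by the $e_\ell$ with $\ell$ bound at a P-move. A **certificate** is a play with a routing such that all the other equations $e_\ell$ hold modulo $\approx$.

**Theorem 10.** *A closed tree $a$ is a point iff both $a$ and $[a]\to\underline0$ have certificates. In particular, being a point is decidable.*

*Proof.* There are finitely many plays, and each view graph has finitely many paths. So the existence of a certificate is decidable. By Lemma 1(a), it suffices to show that a certificate makes the formula provable, and that an invertible formula has a certificate.

**Local type variables.** Fix a play and a routing. Let $\Theta_m$ be the set of pairs $(\ell,[\delta])$, where $\ell$ is bound at an O-move and $[\delta]$ is a $\approx$-class of paths from $n_\ell$ to $m$. We use these pairs as type variables. A path from $m$ to $m'$ induces a renaming $\Theta_m\to\Theta_{m'}$ by concatenation.

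A generator of $\approx$ ends at $m$ only if $m$ is an O-answer $r_\ell$, and it is then $e_\ell$. Sorting paths by their last edge gives three facts.

- An edge of kind 1 induces a bijection.
- At an O-question $m$, the set $\Theta_m$ consists of that of its parent, if any, and the variables bound at $m$.
- At an O-answer $r_\ell$ with parent $p$, it consists of the pushout of $\Theta_{q_\ell}\leftarrow\Theta_{n_\ell}\to\Theta_p$, taken along the paths $\pi$, and the variables bound at $r_\ell$.

Pushouts of sets preserve injections. By induction along the play, all these renamings are injective.

Suppose a formula $C_\ell$ over $\Theta_{n_\ell}$ is given for each $\ell$ bound at a P-move. For the other variables put $C_\ell=(\ell,[\text{empty path}])$. If $m$ has parent $m'$, let $F_m^*$ be $F_m$ with each free $\ell$ replaced by $C_\ell$ renamed along $\pi(n_\ell,m')$.

Define a sequent $S_m$ over $\Theta_m$ as follows.

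- It has a hypothesis $h_p$ for each P-move $p$ whose route contains $m$, endpoints included. Its type is $F^*_p$ renamed along that route as far as $m$.
- If $m$ lies on the thread $\tau_\ell$, the goal is $C_\ell$ renamed along $\pi(n_\ell,q_\ell)$ and then along $\tau_\ell$ as far as $m$.

**A certificate gives a proof.** Let $r_\ell$ be an O-answer with parent $p$. Consider the hypotheses routed along the edge of kind 2 from $p$ to $r_\ell$, together with those of the children of $r_\ell$. Their types $H_1,\dots,H_j$ use only $\Theta_p$ and the variables bound at $r_\ell$. Let $\vec\beta$ list those of these variables that lie outside the image of $\Theta_{n_\ell}$. Identifying $\Theta_{n_\ell}$ with its image, define the existential package

$$C_\ell=\forall\zeta.(\forall\vec\beta.\,H_1\multimap\dots\multimap H_j\multimap\zeta)\multimap\zeta .$$

The definition is well founded. These hypotheses belong to moves later than $r_\ell$. Their types involve $C_{\ell'}$ only if $\ell'$ is the head of such a move or of a descendant, and then $r_{\ell'}$ is later than $r_\ell$.

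We prove the $S_m$ by backward induction along the play. At an O-move, $S_m$ is the sequent of the next move up to renaming.

At a P-move $p$, the hypotheses other than $h_p$ are divided among the outgoing edges by their routes. Instantiate $h_p$ with the $C_\ell$ for the variables bound at $p$. For each child $o$, supply an argument of type $F_o^*$ from the hypotheses on the edge of kind 2 to $o$. To build it, first abstract the type variables and the children of $o$. If $o$ is a question, use the proof of $S_o$. If $o=r_\ell$, pack all the available hypotheses into $C_\ell$.

The application has type $C_\ell$ renamed along $\pi(n_\ell,p)$, where $\ell$ is now the head of $p$. If $p=r_\ell$, this is the goal, by $e_\ell$. If $p=q_\ell$, unpack it. By the pushout description, its contents and the hypotheses on the edge of kind 3 give exactly the sequent $S_{r_\ell}$, which is already proved.

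Abstracting the sequent at the root proves the formula.

**An invertible formula has a certificate.** Take a closed linear term $t:F_{\rm root}$, and a linear term $t':\gamma$ with free variables $h_{\rm root}:F_{\rm root}$ and $y:\gamma$. We run them against each other. Initially P stores $t$ for the root, and O is active with current term $t'$.

The following invariant is maintained.

- The current term has a variable as its type: the head of the latest unanswered question, or $\gamma$ if there is none.
- Apart from $y$, a player's free term variables are *handles* $h_m$ for that player's unplayed moves. Each handle that has been created and not yet used occurs exactly once in the current and stored terms.
- The type of $h_m$ is $F_m$, with the variables bound at that player's earlier moves replaced by the types chosen there.

The active player normalizes the current term. If the result is $y$, the run stops. Otherwise it is $h_m\,\vec C\,u_1\cdots u_k\,\vec v$, where $\vec v$ is a further list of term and type arguments. The player plays $m$, chooses $\vec C$ for the variables bound at $m$, and stores $u_i$ for the child $m_i$.

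If $m$ is a question, the player also stores $\vec v$. If $m=r_\ell$, then $\ell$ is an uninstantiated variable for this player. So $\vec v$ is empty, and by the invariant $q_\ell$ is the latest unanswered question.

The other player becomes active. The new current term is the term stored for $m$, applied to the variables bound at $m$ and to new handles for the children of $m$. If $m=r_\ell$, it is further applied to the list stored at $q_\ell$. This preserves the invariant.

By linearity no move is played twice, so the run stops. The first move is the root, since $h_{\rm root}$ occurs in $t'$. At the end all questions are answered, so no stored lists remain.

Suppose some move is unplayed. Choose an unplayed $m$ whose parent was played as late as possible. Its handle lies in a term stored for an unplayed move $m'$. That term was stored when the parent of $m'$ was played, after $h_m$ was created. This contradicts the choice of $m$. So the run is a play.

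Each of P's handles travels along edges of kind 1 in the current term, of kind 2 in a stored term, and of kind 3 in a stored list. This defines a routing.

Finally, repeat P's side of the run with the type variables $\Theta_m$, renaming terms along the edges they travel. Forgetting the path classes recovers the original run, so the same moves are played. The type arguments used at P-moves define the $C_\ell$.

By induction along the play, P's current term at $m$ proves $S_m$. The only step that combines two stored objects is at an O-answer $r_\ell$. There the stored term produces $C_\ell$ renamed along $\pi(n_\ell,r_\ell)$, and the stored list expects $C_\ell$ renamed along $\pi(n_\ell,q_\ell)\tau_\ell$. These agree because $e_\ell$ is a generator of $\approx$.

At a P-answer $r_\ell$, typing forces the result type of the handle to equal the goal. That is,

$$(\ell,[\pi(n_\ell,r_\ell)])=(\ell,[\pi(n_\ell,q_\ell)\tau_\ell]).$$

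So every remaining equation holds modulo $\approx$, and we have a certificate. ∎

Parts 1 to 5 of the main theorem are Theorems 7, 4, 6, 8 and 10 respectively.
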